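\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Totally umbilic null hypersurfaces through a point:\\ at most four or infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guti\'errez and Olea proved that the totally umbilic null hypersurfaces of a generalized Robertson-Walker space come from local twisted decompositions of its fibre. We extend this correspondence to all conformally stationary spacetimes of dimension $n\geq4$ and turn it into a classification. The hypersurfaces through a point are at most four, or form a sphere $\Sp^{d-2}$ with $3\leq d\leq n-2$, or form $\Sp^{n-2}\times\R$, and every case occurs. This follows from a theorem valid in any Lorentzian manifold: five foliations by totally umbilic null hypersurfaces force a local conformal splitting with a factor of constant curvature. In generalized Robertson-Walker and static spaces the number is $0$, $2$, $4$ or $\infty$, and we find the metrics in each class.
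\end{abstract}

\textbf{Keywords:} totally umbilic null hypersurface, shear-free congruence, conformally stationary spacetime, generalized Robertson-Walker space, twisted product.

\section{Introduction}

A totally umbilic null hypersurface is the history of a light front which propagates without shear. In Minkowski space these hypersurfaces are pieces of nullcones and null hyperplanes. In a curved spacetime of dimension $n\geq4$ they solve an overdetermined system, so one expects a metric with many of them to be very special.

The main theorem of Guti\'errez and Olea \cite[Theorem 4.2]{GO} concerns a generalized Robertson-Walker (GRW) space $I\times_fF$. It identifies its totally umbilic null hypersurfaces with the local decompositions $ds^2+\mu(s,z)^2g_S$ of the fibre. It does not say how many decompositions a fibre can have, or which fibres have more than one. In \cite{GO} this is worked out for particular spaces, such as those with fibre of constant curvature and a family of spherically symmetric static spacetimes. For a general ambient space, the same authors describe the intrinsic structure of one such hypersurface in \cite{GO2}.

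Here we answer these questions, and we answer the first one far beyond the GRW class. The main result is Theorem \ref{main}, which assumes no symmetry, field equation, analyticity or genericity. It says that if five different totally umbilic null hypersurfaces through a point are leaves of foliations by such hypersurfaces, then near that point the metric is conformal to the product of a Lorentzian space of constant curvature, of dimension at least three, and a Riemannian manifold. It also lists all the leaves through the point. When there is a timelike conformal vector field, every totally umbilic null hypersurface is a leaf. We thus obtain in Corollary \ref{stationary} the exact list of possibilities for the set of those through a point: it has $0$, $1$, $2$, $3$ or $4$ elements, or is $\Sp^{d-2}$ with $3\leq d\leq n-2$, or is $\Sp^{n-2}\times\R$. Example \ref{noleaf} shows that the splitting can fail for hypersurfaces which are not leaves. Like the theorem in \cite{GO}, all our results are local.

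In Relativity these foliations are known as non-twisting shear-free null congruences, and they define the Robinson-Trautman and Kundt geometries \cite{PS}. For $n=4$ the bound four is classical, because a nonzero Weyl tensor has at most four principal null directions \cite[Chapter 4]{Exact}. In that dimension, spacetimes with two shear-free congruences are studied in \cite{FS}, and there is a related bound for conformal foliations by geodesics of Riemannian $3$-manifolds \cite{BW}. For $n\geq5$ the classical argument breaks down, since a nonzero Weyl tensor may have infinitely many aligned null directions \cite{OPP}. The closest result that we know there is due to Durkee and Reall \cite{DR}: an analytic Einstein spacetime with a non-geodesic multiple Weyl aligned null direction is foliated by totally umbilic Lorentzian submanifolds of constant curvature and dimension at least three. Like them we use a null frame and the Bianchi identity, but our metric need not be Einstein and our directions are not assumed to be multiple. We also use the tractor connection \cite{BEG}, with another tensor in place of the Schouten tensor. The passage from its parallel sections to a product follows the idea of the decomposition theorems for conformal holonomy \cite{Arm,Lei}.

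Section \ref{seccurv} contains the curvature identities and Section \ref{secmain} the main theorem. In Section \ref{secGRW} we extend the correspondence of \cite{GO} to conformally stationary spacetimes and then return to GRW spaces. Theorem \ref{GRW} shows that the number of hypersurfaces through a point is $0$, $2$, $4$ or $\infty$ and determines the fibres in each case. Section \ref{secstatic} applies this to static spaces.

\section{Preliminaries}

Throughout, $(M,g)$ is a smooth Lorentzian manifold of dimension $n\geq4$. We use the metric to identify vectors with $1$-forms and bilinear forms with endomorphisms. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,T)=g(R(X,Y)Z,T)$, and we call $W$ the Weyl tensor. For a symmetric tensor $P$, let
\[
R^P(X,Y)Z=g(Y,Z)PX-g(X,Z)PY+P(Y,Z)X-P(X,Z)Y.
\]

Let $L$ be a null hypersurface and $\xi$ a nowhere zero null vector field tangent to it. Then $L$ is totally umbilic if $\Lie_\xi g=2\lambda g$ on $TL$ for some function $\lambda$, and totally geodesic if $\lambda=0$. The first condition is conformally invariant. It is equivalent to
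\begin{equation}
\nabla_X\xi=\lambda X+\tau(X)\xi,\qquad X\in TL,\label{umb}
\end{equation}
for a $1$-form $\tau$ on $L$. Differentiating, we get for $X,Y\in TL$
\begin{equation}
R(X,Y)\xi=\gamma(X)Y-\gamma(Y)X+d\tau(X,Y)\xi,\qquad\gamma=d\lambda-\lambda\tau.\label{codazzi}
\end{equation}
We denote by $\U_p$ the set of germs at $p$ of totally umbilic null hypersurfaces through $p$. Whenever we count hypersurfaces, we count germs.

\begin{lemma}\label{unique}
An element of $\U_p$ is determined by $\xi_p$ and $\lambda(p)$.
\end{lemma}

\begin{proof}
Fix a timelike vector field $\zeta$ near $p$ and normalize $\xi$ by $g(\xi,\zeta)=1$. Then $\tau(X)=-\lambda g(X,\zeta)-g(\xi,\nabla_X\zeta)$. Let $\{e_a\}$ be an orthonormal basis of $\{\xi,\zeta\}^\perp$. By (\ref{codazzi}), the sum $\sum_aR(X,e_a,\xi,e_a)$ equals $(n-2)\gamma(\xi)$ if $X=\xi$, and $(n-3)\gamma(X)$ if $X\perp\xi,\zeta$. Hence, for $X\in\xi^\perp$, both $\nabla_X\xi$ and $X(\lambda)$ are given by expressions which are linear in $X$, smooth in $(\xi,\lambda)$ and independent of $L$. They define a distribution of rank $n-1$ on the manifold of pairs $(\xi,\lambda)$, and $L$ lifts to an $(n-1)$-dimensional integral manifold of it. Two such integral manifolds through a point agree near that point.
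\end{proof}

We therefore regard $\U_p$ as a subset of $\Sp^{n-2}\times\R$. In Minkowski space it is the whole of $\Sp^{n-2}\times\R$: take the null hyperplane $p+\xi^\perp$ for $\lambda=0$, and the nullcone with vertex $p-\lambda^{-1}\xi$ otherwise.

An \emph{umbilic null foliation} is a foliation by totally umbilic null hypersurfaces. Locally its leaves are the level sets of a function $u$ whose gradient $k$ is null and nowhere zero. Since $\Hess u-\lambda g$ vanishes on $k^\perp$, there is a vector field $\sigma$ such that
\begin{equation}
\nabla_Xk=\lambda X+g(X,k)\sigma+g(X,\sigma)k,\qquad X\in TM.\label{fol}
\end{equation}
Let $\F_p\subset\U_p$ be the set of germs of leaves of umbilic null foliations defined near $p$. We say that $M$ is \emph{conformally stationary} if it has a timelike conformal vector field. Such a field is transverse to every null hypersurface and its flow preserves umbilicity, so in this case $\F_p=\U_p$. GRW spaces and static spaces are conformally stationary.

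Finally, let $P$ be any symmetric tensor field, and put
\[
C=R-R^P,\qquad\Y(X,Y)=(\nabla_XP)Y-(\nabla_YP)X.
\]
On the bundle $\R\oplus TM\oplus\R$ consider the connection
\[
D_X(\phi,V,\psi)=\big(X(\phi)-g(X,V),\ \nabla_XV+\phi PX-\psi X,\ X(\psi)+P(X,V)\big).
\]
It preserves the quadratic form $q=g(V,V)-2\phi\psi$, and its curvature is
\begin{equation}
\Omega(X,Y)(\phi,V,\psi)=\big(0,\ C(X,Y)V+\phi\Y(X,Y),\ g(\Y(X,Y),V)\big).\label{Omega}
\end{equation}
If $g$ is replaced by $e^{2h}g$, we replace $P$ by $P-\Hess h+dh\otimes dh-\frac12g(\nabla h,\nabla h)g$. Then the $(1,3)$ tensor $C$ does not change, and the map
\[
(\phi,V,\psi)\mapsto\Big(e^h\phi,\ e^{-h}(V+\phi\nabla h),\ e^{-h}\big(\psi+V(h)+\tfrac12\phi\, g(\nabla h,\nabla h)\big)\Big)
\]
carries the old $D$ and $q$ to the new ones. These are the formulas of \cite{BEG}, where $P$ is the Schouten tensor. Their verification uses only the symmetry of $P$ and its transformation law.

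\section{Curvature along umbilic directions}\label{seccurv}

We begin with a Euclidean lemma, which will also be applied to the fibre of a GRW space. Let $C$ be an algebraic curvature tensor on a Euclidean space $H$. A vector $x\neq0$ is \emph{admissible}, with associated $1$-form $\alpha$, if
\[
C(X,Y)x=\alpha(X)Y^\perp-\alpha(Y)X^\perp,\qquad X,Y\in H,
\]
where $X^\perp$ is the component of $X$ orthogonal to $x$.

\begin{lemma}\label{euclid}
Suppose that $\dim H\geq3$.
\begin{enumerate}
\item If $E_1,E_2$ are linearly independent admissible unit vectors, then $\alpha_1(E_1)=\alpha_2(E_2)$ and $\alpha_1\wedge E_1+\alpha_2\wedge E_2=0$.
\item If $x_1,x_2,x_3$ are pairwise linearly independent admissible vectors, then there is $\kappa\in\R$ with $\alpha_i=\kappa x_i$ for $i=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=g(E_1,E_2)$. The skew-symmetry of $C(X,Y,E_1,E_2)$ in its last two arguments reads
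\[
\alpha_1\wedge(E_2-cE_1)+\alpha_2\wedge(E_1-cE_2)=0.
\]
Inserting vectors orthogonal to $E_1,E_2$ shows that $\alpha_1,\alpha_2\in\spn(E_1,E_2)$. Evaluating on $(E_1,E_2)$ gives $\alpha_1(E_1)=\alpha_2(E_2)$. For a unit vector $Z\perp E_1,E_2$, the identity $C(Z,E_2,E_1,Z)=C(Z,E_1,E_2,Z)$ gives $\alpha_1(E_2)=\alpha_2(E_1)$. These three facts imply (1).

In (2) we may take unit vectors $x_i=E_i$. Let $\kappa$ be the common value of $\alpha_i(E_i)$ and put $\beta_i=\alpha_i-\kappa E_i$. Then $\beta_i(E_i)=0$, and for $j\neq i$ we have $\beta_i\in\spn(E_i,E_j)$ and $\beta_i(E_j)=\beta_j(E_i)$. If the three vectors are independent, this gives $\beta_i=0$. If they span a plane, with rotation $J$ through a right angle, then $\beta_i=b_iJE_i$ with $b_i=-b_j$ for all $i\neq j$. Again $\beta_i=0$.
\end{proof}

Now let $R$ be an algebraic curvature tensor on a Lorentzian vector space of dimension $n\geq4$. We call a null vector $k\neq0$ \emph{umbilic} if there is a linear form $\gamma$ on $k^\perp$ such that
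\begin{equation}
R(X,Y,k,Z)=\gamma(X)g(Y,Z)-\gamma(Y)g(X,Z),\qquad X,Y,Z\in k^\perp.\label{umbvec}
\end{equation}
By (\ref{codazzi}), the null vectors tangent to a totally umbilic null hypersurface are umbilic. For $R^P$ every null vector is umbilic, with $\gamma=-P(k,\cdot)$. So $R$ and $R-R^P$ have the same umbilic vectors.

\begin{proposition}\label{five}
Let $k_1,\dots,k_5$ be pairwise linearly independent umbilic vectors. Then there is a unique symmetric tensor $P$ such that $C=R-R^P$ satisfies $C(\cdot,\cdot)k_i=0$ for all $i$. It is determined by $R$ and any two of the $k_i$, and it depends smoothly on them.
\end{proposition}

\begin{proof}
Write $k=k_1$ and $l=k_2$, scaled so that $g(k,l)=-1$, and let $H=\{k,l\}^\perp$. For $y,z\in H$ we have $R^P(k,l,k,l)=-2P(k,l)$ and $R^P(k,y,l,z)=P(y,z)-P(k,l)g(y,z)$. Hence there is exactly one $P$ such that $C=R-R^P$ has the following properties:
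\begin{itemize}
\item $k$ and $l$ satisfy (\ref{umbvec}) for $C$ with $\gamma=0$;
\item $C(k,l,k,l)=0$;
\item the form $B(y,z)=C(k,y,l,z)$ on $H$ is skew-symmetric.
\end{itemize}
This $P$ is a smooth function of $R,k,l$. The three properties are necessary for $C$ to annihilate $k$ and $l$, so only existence remains to be proved.

If $n=4$, an umbilic vector is a principal null direction of the Weyl part of $R$. There are five of them, so the Weyl part vanishes \cite[Chapter 4]{Exact} and $R=R^P$ for some $P$. From now on $n\geq5$.

Any three distinct null directions are independent. So either the $k_i$ span a space of dimension three, or at most one set of four of them is dependent. In the second case we number them so that every set of four containing $k_1$ is independent. Take $P$ as above and define $a,b\in H$ by
\[
a(y)=C(k,l,k,y),\qquad b(y)=C(k,l,l,y).
\]
The first Bianchi identity gives $C(k,l,y,z)=2B(y,z)$. The components $C(k,y,k,z)$ and $C(l,y,l,z)$ vanish, and so do those with three arguments in $H$ and one in $H^\perp$.

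Up to a factor, any other null vector is $m=l+sk+x$, with $0\neq x\in H$ and $s=|x|^2/2$. Put $f=l+sk$ and $e=l-sk$. Then $m=f+x$, $e\perp m$ and $g(e,e)=2s$. Moreover $C(f,e,\cdot,\cdot)=2sC(k,l,\cdot,\cdot)$, and for $y,z\in H$
\[
C(e,y,e,z)=C(f,y,f,z)=0,\qquad C(f,y,e,z)=2sB(y,z).
\]
Suppose that $m$ is umbilic for $C$, with form $\gamma$, and let $y,z,w\in H\cap x^\perp$. Equation (\ref{umbvec}) gives the following identities, according to the choice of $(X,Y,Z)$:
\[
\begin{array}{ll}
(y,z,w):&C(y,z,x,w)=\gamma(y)g(z,w)-\gamma(z)g(y,w),\\
(m,y,z):&C(x,y,x,z)=\gamma(m)g(y,z),\\
(m,e,e):&4s\,(sa-b)(x)=2s\,\gamma(m),\\
(y,e,e):&2s\,(sa-b)(y)=2s\,\gamma(y),\\
(y,z,e):&4s\,B(y,z)=0,\\
(m,y,e):&2s\,(b+sa)(y)+6s\,B(x,y)=0.
\end{array}
\]
The first four say that $x$ is admissible for $C|_H$, with
\begin{equation}
\alpha=sa-b\ \text{ on }x^\perp,\qquad\alpha(x)=2(sa-b)(x).\label{alpha}
\end{equation}
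The last two say that
\begin{equation}
6sB=-x\wedge(b+sa).\label{B}
\end{equation}
Let $x_i,s_i,\alpha_i$ correspond to $k_i$ for $i=3,4,5$. The $x_i$ are distinct. It is enough to prove that $a=b=0$. Indeed, then $B=0$ and $\alpha_i=0$, so $C$ annihilates $k$, $l$ and the $x_i$.

Suppose first that the $k_i$ span a space of dimension at least four. By our numbering the $x_i$ are pairwise independent, so Lemma \ref{euclid} and (\ref{alpha}) give $s_ia-b=\kappa x_i/2$. If $\kappa\neq0$, the $s_i$ are three distinct roots of $|sa-b|^2-\kappa^2s/2$. This is a nonzero polynomial in $s$ of degree at most two, which is impossible. Thus $\kappa=0$, $b=s_ia$ and $3B=-x_i\wedge a$. If $a\neq0$, the three points $x_i$ would lie both on a sphere and on a line parallel to $a$. Hence $a=b=0$.

Suppose now that the $k_i$ span a space of dimension three. Then $x_i=t_iE$, with $E$ a unit vector and the $t_i$ distinct and nonzero. Fix a unit vector $y\in H\cap E^\perp$. By (\ref{B}) and (\ref{alpha}), the equations
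\[
\tfrac{t^2}{2}E\wedge a+3tB+E\wedge b=0,\qquad t^2a(E)-t\,C(E,y,E,y)-2b(E)=0
\]
hold for $t=t_3,t_4,t_5$. So all their coefficients vanish, and $a=b=0$.
\end{proof}

Consider five pairwise transverse umbilic null foliations on an open set, given by functions $u_i$ with gradients $k_i$. Proposition \ref{five} provides a smooth tensor field $P$, and with it $C$, $\Y$, $D$ and $\Omega$.

\begin{lemma}\label{bianchi}
For each $i$ we have $\Omega(k_i,\cdot)=0$.
\end{lemma}

\begin{proof}
Since $C(k_i,\cdot)=0$, by (\ref{Omega}) we must show that $\Y(k_i,\cdot)=0$. For a vector $A$, let $\nu_A$ be the $2$-form $g(\Y(\cdot,\cdot),A)$. Write $\mathfrak S$ for the cyclic sum over $X,Y,Z$. The second Bianchi identity for $R=C+R^P$ is
\[
\mathfrak S\big[(\nabla_XC)(Y,Z)A+g(Z,A)\Y(X,Y)-\nu_A(X,Y)Z\big]=0.
\]
We have $(\nabla_XC)(Y,Z)k_i=-C(Y,Z)\nabla_Xk_i$. So (\ref{fol}) and the first Bianchi identity give
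\begin{equation}
\mathfrak S\big[g(Z,k_i)\big(\Y(X,Y)-C(X,Y)\sigma_i\big)-\nu_{k_i}(X,Y)Z\big]=0.\label{cyc}
\end{equation}
Taking independent $X,Y,Z\in k_i^\perp$, we see that $\nu_{k_i}$ vanishes on $k_i^\perp$, that is, $\nu_{k_i}\wedge k_i=0$. Taking the scalar product of (\ref{cyc}) with $k_j$, we get $\nu_{k_j}\wedge k_i=\nu_{k_i}\wedge k_j$.

Fix a point and let $K=\spn(k_1,\dots,k_5)$. We have shown that $\beta(A,A')=\nu_A\wedge A'$ is symmetric on $K$ and that $\beta(k_i,k_i)=0$. For $A,A'\in K$,
\[
\beta(A,A)\wedge A'=-\beta(A,A')\wedge A=-\nu_{A'}\wedge A\wedge A=0.
\]
If $\dim K\geq4$, this forces the $3$-form $\beta(A,A)$ to vanish. If $\dim K=3$, take an orthonormal basis $e_1,e_2,e_3$ of $K$. Then $\beta(A,A)$ is $e_1\wedge e_2\wedge e_3$ times a quadratic form in $A$. This form vanishes on five null lines, so it is a multiple of $g|_K$. Up to sign, its trace is the cyclic sum of $g(\Y(e_1,e_2),e_3)$, which is zero because $P$ is symmetric. Thus $\beta=0$ in both cases. Since $\dim K\geq3$, it follows that $\nu_A=0$ for all $A\in K$.

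Now (\ref{cyc}) with $X=k_i$, $Y\in k_i^\perp$ and $g(Z,k_i)=1$ gives $\Y(k_i,Y)=0$. So $\Y(k_i,\cdot)=g(k_i,\cdot)w_i$ for some vector $w_i$. As $\Y$ is skew-symmetric and $g(k_i,k_j)\neq0$, we have $w_i=-w_j$ for all $i\neq j$. Therefore every $w_i$ is zero.
\end{proof}

\section{Umbilic null foliations}\label{secmain}

We prove the main theorem in two steps, according to whether the leaves through the point are transverse or not. Below, $Q$ is a Lorentzian manifold of constant curvature and dimension $d$, and $N$ is a Riemannian manifold. A hypersurface of $Q\times N$ is \emph{standard} if it is open in $\Sigma\times N$, where $\Sigma$ is a totally geodesic null hypersurface of $Q$. Standard hypersurfaces are totally geodesic. Near each of their points they are leaves of umbilic null foliations, because $Q$ has a local timelike Killing field around every point.

\begin{proposition}\label{transverse}
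Suppose that five umbilic null foliations are pairwise transverse at $p$, and that no neighborhood of $p$ is conformally flat. Then a neighborhood of $p$ is conformal to a product $Q\times N$ with $3\leq d\leq n-2$, in which their leaves are standard. The leaves of any other umbilic null foliation transverse at $p$ to the first four are also standard near $p$.
\end{proposition}

\begin{proof}
\emph{Step 1: parallel sections.} Let $L$ be a leaf of the $i$-th foliation. For $X,Y\in TL$ we have $R(X,Y)k_i=P(Y,k_i)X-P(X,k_i)Y$. Comparing with (\ref{codazzi}) for $\xi=k_i$, we get $d\lambda_i-\lambda_i\tau=-P(k_i,\cdot)$ and $d\tau=0$ on $L$. So the section $T_i=(0,k_i,\lambda_i)$ satisfies
\[
D_XT_i=\tau(X)T_i,\qquad X\in TL,
\]
with $\tau$ closed. Choose $j\neq i$ and coordinates $(u_i,z_1,\dots,z_{n-1})$ on a cube around $p$, with $\partial_{u_i}$ proportional to $k_j$. On each leaf in the cube, a nowhere zero multiple $S$ of $T_i$ is parallel. Extend it to the cube by $D_{\partial_{u_i}}S=0$. By Lemma \ref{bianchi}, $D_{\partial_{u_i}}D_{\partial_{z_a}}S=0$, so $S$ is parallel on the whole cube. Its first component $\phi$ vanishes on the leaf, and there $\nabla\phi$ is a nonzero multiple of $k_i$.

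Let $\V$ be the space of germs at $p$ of parallel sections. It has finite dimension, so its elements span a parallel subbundle near $p$. This subbundle contains $T_i$, and hence $D_XT_i$ for every $X$. The first component of $D_XT_i$ is $-g(X,k_i)$. Therefore $\V_0=\{S\in\V:\phi(p)=0\}$ is a hyperplane of $\V$.

Given $S_0\in\V\setminus\V_0$, we can change its sign and make a conformal change so that its first component is $1$. Then $DS_0=0$ says that
\begin{equation}
S_0=(1,0,\kappa/2),\qquad P=\tfrac\kappa2g,\label{gauge}
\end{equation}
for a constant $\kappa$. In particular $\Y=0$.

\emph{Step 2: the map $\V_0\to T_pM$, $S\mapsto V(p)$, is injective.} Otherwise there is a parallel section with $\phi(p)=0$, $V(p)=0$ and $\psi(p)\neq0$. Use a metric satisfying (\ref{gauge}). Then $\nabla_XV=(\psi-\kappa\phi/2)X$. So, on a small punctured normal neighborhood of $p$, the field $V$ is a nonzero multiple of the velocity of the geodesics issuing from $p$. By (\ref{Omega}), $C(X,Y)V=0$, that is,
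\[
R(X,Y)V=\kappa\big(g(Y,V)X-g(X,V)Y\big).
\]
The Jacobi equation along these geodesics is thus that of constant curvature $\kappa$. Hence $g$ has the same expression in normal coordinates as a metric of constant curvature, against our hypothesis.

\emph{Step 3: the splitting.} The map of Step 2 carries $q$ to $g$, and its image contains all the $k_i$. So $q$ is Lorentzian on $\V_0$ and $d=\dim\V_0\geq3$. Choose $S_0\neq0$ in $\V$ orthogonal to $\V_0$, and use the metric (\ref{gauge}) that it defines. Let $S_a=(\phi_a,V_a,\psi_a)$, $1\leq a\leq d$, be an orthonormal basis of $\V_0$, with Gram matrix $\eta_{ab}$. Orthogonality to $S_0$ means that $\psi_a=-\kappa\phi_a/2$. Hence
\[
V_a=\nabla\phi_a,\qquad\nabla_XV_a=-\kappa\phi_aX,\qquad g(V_a,V_b)=\eta_{ab}-\kappa\phi_a\phi_b.
\]
Near $p$ the $V_a$ span an integrable Lorentzian distribution, orthogonal to the level sets of $\Phi=(\phi_1,\dots,\phi_d)$. Complete $\Phi$ to a chart $(\Phi,z)$ with first integrals $z$ of this distribution. Write $\langle\cdot,\cdot\rangle$ for the Minkowski product $\eta$ and put $\rho^2=1-\kappa\langle\Phi,\Phi\rangle$. Inverting the matrix $g(V_a,V_b)$, we get
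\[
g=\langle d\Phi,d\Phi\rangle+\kappa\rho^{-2}\langle\Phi,d\Phi\rangle^2+g_\Phi,
\]
where $g_\Phi$ is a family of Riemannian metrics in the variables $z$. The components of $V_a$ do not depend on $z$, and we have $\Lie_{V_a}g=-2\kappa\phi_ag$ and $V_a(\rho^2)=-2\kappa\phi_a\rho^2$. So $g_N=\rho^{-2}g_\Phi$ does not depend on $\Phi$, and
\[
\rho^{-2}g=\left(\frac{\langle d\Phi,d\Phi\rangle}{1-\kappa\langle\Phi,\Phi\rangle}+\frac{\kappa\langle\Phi,d\Phi\rangle^2}{(1-\kappa\langle\Phi,\Phi\rangle)^2}\right)+g_N.
\]
The metric in brackets is the Beltrami-Klein model of constant curvature $-\kappa$, in which affine hyperplanes are totally geodesic. By Step 1, each leaf lies in the zero set of a nonconstant affine function of $\Phi$, so it is standard. If $d\geq n-1$ the product would be conformally flat, so $d\leq n-2$.

Finally, $P$ is determined by $k_1$ and $k_2$. Replacing the fifth foliation by another one changes neither $\V$ nor the splitting, which proves the last assertion.
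\end{proof}

\begin{proposition}\label{tangent}
Suppose that five umbilic null foliations have pairwise different germs of leaves at $p$, and that two of these leaves are tangent at $p$. Then $M$ is conformally flat near $p$.
\end{proposition}

\begin{proof}
Multiplying $u_2$ by a constant, we may assume that $k_1=k_2$ at $p$. By Lemma \ref{unique}, $\delta=\lambda_2(p)-\lambda_1(p)$ is not zero. Complete $k_1$ to a frame $k_1,l,e_1,\dots,e_{n-2}$, where $l$ is null, $g(k_1,l)=-1$, and the $e_a$ are orthonormal and orthogonal to $k_1,l$. Near $p$,
\[
k_2=hk_1+\sum_ay_ae_a+\frac{|y|^2}{2h}\,l,\qquad h(p)=1,\quad y_a=g(k_2,e_a).
\]
By (\ref{fol}), $e_b(y_a)$ at $p$ equals $\delta$ if $a=b$ and zero otherwise. So the set where $k_1$ and $k_2$ are proportional is a surface near $p$. The same holds for any other pair tangent at $p$. Hence the five foliations are pairwise transverse on a dense open subset $O'$ of a neighborhood $O$ of $p$.

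Let $w=g(W,W)$ be the complete contraction of the Weyl tensor with itself. We claim that on $O'$
\begin{equation}
w\geq0,\qquad w=0\text{ only where }W=0,\qquad k_i(w)=-4\lambda_iw.\label{w}
\end{equation}
This is clear at points with a conformally flat neighborhood. Near any other point of $O'$, Proposition \ref{transverse} gives $g=e^{2\chi}g_0$, with $g_0$ the metric of $Q\times N$. The curvature of $g_0$ is invariant under the reflection in a unit timelike vector $e_0$ tangent to $Q$. So, in an orthonormal frame containing $e_0$, the nonzero components of $W$ contain $e_0$ an even number of times, and $w$ is the sum of their squares. Moreover $w=e^{-4\chi}w_0$, where $w_0$ is a function on $N$. The leaves are standard, so $k_i$ is tangent to $Q$ and $\lambda_i=k_i(\chi)$. This proves (\ref{w}). Its first and third parts extend to $O$ by continuity.

Consider the vector field $X=\delta^{-1}(hk_1-k_2)=-\delta^{-1}\sum_ay_ae_a+O(|y|^2)$. Fix an auxiliary Riemannian norm. After shrinking $O$, the function $w$ is bounded and, for some constant $c$,
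\[
X(|y|^2)\leq-|y|^2,\qquad\|X\|\leq c|y|,\qquad X(w)=4\delta^{-1}(\lambda_2-h\lambda_1)w\geq3w.
\]
By the first two inequalities, the forward integral curve of $X$ from a point $p'$ has length at most $2c|y(p')|$ while it stays in $O$. If $p'$ is close to $p$, it therefore stays in a compact subset of $O$ for all $t\geq0$. Along it $w\geq e^{3t}w(p')$, so $w(p')=0$. By (\ref{w}) and density, $W$ vanishes near $p$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a Lorentzian manifold of dimension $n\geq4$ and $p\in M$. Exactly one of the following holds.
\begin{enumerate}
\item $\F_p$ has at most four elements.
\item No neighborhood of $p$ is conformally flat, and some neighborhood is conformal to $Q\times N$, where $Q$ is Lorentzian of constant curvature and dimension $3\leq d\leq n-2$, and $N$ is Riemannian. The splitting can be chosen so that $\F_p$ consists exactly of the standard hypersurfaces through $p$. Thus $\F_p\cong\Sp^{d-2}$.
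\item $M$ is conformally flat near $p$, and $\F_p=\U_p=\Sp^{n-2}\times\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ is conformally flat near $p$, then (3) follows from the case of Minkowski space. Suppose that it is not, and that $\F_p$ has at least five elements. Any two of them belong to a set of five, so they are transverse at $p$ by Proposition \ref{tangent}. Proposition \ref{transverse} now gives a splitting in which every element of $\F_p$ is standard. Conversely, the standard hypersurfaces through $p$ belong to $\F_p$, and there is exactly one for each null direction tangent to $Q$ at $p$.
\end{proof}

\begin{corollary}\label{stationary}
In a conformally stationary spacetime of dimension $n\geq4$, Theorem \ref{main} holds with $\U_p$ in place of $\F_p$. Thus $\U_p$ has $0$, $1$, $2$, $3$ or $4$ elements, or is a sphere $\Sp^{d-2}$ with $3\leq d\leq n-2$, or is $\Sp^{n-2}\times\R$. For every $n\geq4$, each of these possibilities occurs.
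\end{corollary}

Only the last sentence needs proof. The next three examples give the spheres and the numbers $1$ and $3$. Examples \ref{zero} and \ref{four} and Corollary \ref{warped} give $0$, $4$ and $2$.

\begin{example}
Let $M=\R^d_1\times\Sp^{n-d}$ with $3\leq d\leq n-2$. It is nowhere conformally flat, so distinct elements of $\U_p$ are transverse. Apply Proposition \ref{five} to four null vectors tangent to $\R^d_1$ and any other umbilic vector. By uniqueness $P=0$, so the fifth vector is also tangent to $\R^d_1$. Hence $\U_p\cong\Sp^{d-2}$.
\end{example}

\begin{example}
The plane wave $-2\,du\,dv-(1+x_1^2)dv^2+\sum_{a=1}^{n-2}dx_a^2$ has the timelike Killing field $\partial_v$. Its curvature tensor is a nonzero multiple of $(dv\wedge dx_1)\otimes(dv\wedge dx_1)$. If $k$ is null and $dv(k)\neq0$, the form $R(k,\cdot,k,\cdot)$ has rank one on $k^\perp/\R k$, so $k$ is not umbilic. The hypersurfaces $v=\mathrm{const}$ are totally geodesic, and so $\U_p$ has exactly one element.
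\end{example}

\begin{example}
Let $M=M_0\times\R^{n-3}$, where $M_0$ has the metric $dr^2+2r\,dt\,dz+dz^2$, $r>1$. The Killing field $\partial_z-\partial_t$ is timelike, and
\[
\Ric=\frac{1}{2r^2}(dr^2-dz^2).
\]
The functions $z$ and $t\pm\log r$ have null gradient and vanishing Laplacian. As $\dim M_0=3$, their level sets are totally geodesic in $M_0$, and hence in $M$.

There are no other umbilic directions. If an umbilic vector $k$ is tangent to $M_0$, then (\ref{umbvec}) with $Y=Z$ in the flat factor gives $\gamma(k)=0$. So $\Ric(k,k)=0$, which leaves just the three directions above. Otherwise the component $k_0$ of $k$ along $M_0$ is timelike, and by (\ref{umbvec}) all planes tangent to $M_0$ and containing $k_0$ have the same curvature. Then $\Ric$ is a multiple of the metric on the spacelike plane $k_0^\perp\cap TM_0$. Since $\Ric$ is a product of two linear forms, that plane must be the kernel of $dr+dz$ or of $dr-dz$. But both kernels contain the null vector $\partial_t$. Hence $\U_p$ has exactly three elements.
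\end{example}

In a general spacetime we cannot replace $\F_p$ by $\U_p$ in Theorem \ref{main}, even if four is replaced by a larger number.

\begin{example}\label{noleaf}
Let $g_0=-2\,du\,dv+\sum dx_a^2$ and take any finite set of null hyperplanes through the origin. Choose disjoint closed balls $B_j$ which miss the hyperplanes and converge to the origin. Let $\chi_j$ be supported in $B_j$ and equal to $1$ on a smaller ball. If $\varepsilon_j>0$ tends to zero fast enough, then
\[
g=g_0+\sum_j\varepsilon_j\chi_j\,x_1^2\,dv^2
\]
is smooth and agrees with $g_0$ to infinite order along the hyperplanes. They remain null and totally geodesic. On the smaller balls $g$ is a plane wave with $W\neq0$ and $g(W,W)=0$. As we saw in the proof of Proposition \ref{tangent}, this cannot happen in a metric conformal to $Q\times N$.
\end{example}

\section{Generalized Robertson-Walker spaces}\label{secGRW}

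We first state the correspondence of \cite{GO} in the generality of Corollary \ref{stationary}. A timelike conformal vector field is a unit Killing field for a conformal metric. So a conformally stationary spacetime is locally $I\times F$ with metric
\begin{equation}
\Lambda^2\big(g_F-(dt+\omega)^2\big),\label{confstat}
\end{equation}
where $g_F$ is a Riemannian metric on $F$, $\omega$ is a $1$-form on $F$ and $\Lambda$ is a positive function on $I\times F$. Every null hypersurface is locally a graph $t=u$ over $F$.

\begin{proposition}\label{corresp}
The graph of $u$ is a totally umbilic null hypersurface of (\ref{confstat}) if and only if $F$ is locally a product $J\times S$, with $J$ an interval with coordinate $s$, such that
\[
g_F=\theta^2+\mu(s,z)^2g_S,\qquad\theta=du+\omega,\qquad\theta(\partial_s)=1,
\]
for a positive function $\mu$ and a Riemannian metric $g_S$ on $S$.
\end{proposition}

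\begin{proof}
We may take $\Lambda=1$. The metric induced on the graph is $g_F-\theta^2$. It is degenerate exactly when $|\theta|=1$, and then its kernel is spanned by the vector field $E$ dual to $\theta$. Take coordinates with $E=\partial_s$. The umbilicity condition $\Lie_E(g_F-\theta^2)=2\lambda(g_F-\theta^2)$ holds if and only if $g_F-\theta^2=\mu^2g_S$, with $\lambda=\partial_s\log\mu$.
\end{proof}

Consider now a GRW space $I\times_fF$, with metric $-dt^2+f(t)^2g_F$, and a point $p=(t_0,o)$. In the time coordinate $\int_{t_0}^tdr/f(r)$ the metric has the form (\ref{confstat}) with $\omega=0$. We can then take $s=u$, and Proposition \ref{corresp} gives the twisted products of \cite[Theorem 4.2]{GO}. Thus $\U_p$ consists of the hypersurfaces $\int_{t_0}^tdr/f(r)=u$, where $u$ is a germ at $o$ of a solution on $F$ of
\begin{equation}
u(o)=0,\qquad|\nabla u|=1,\qquad\Hess u=\lambda_u(g_F-du^2)\label{eik}
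\end{equation}
for some function $\lambda_u$. Solutions come in pairs $\pm u$, which are the dual hypersurfaces of \cite[Corollary 4.5]{GO}. Differentiating (\ref{eik}), we see that $\nabla u$ is admissible for the curvature tensor of $F$, with
\[
\alpha_u=d\lambda_u+\lambda_u^2\,du.
\]

\begin{lemma}\label{closed}
Let $u$ and $v\neq\pm u$ be solutions of (\ref{eik}). On a neighborhood of $o$, the gradients $\nabla u$ and $\nabla v$ are independent on a dense open set, $\alpha_u(\nabla u)=\alpha_v(\nabla v)$, and the form $\lambda_u\,du+\lambda_v\,dv$ is closed.
\end{lemma}

\begin{proof}
If the gradients are dependent at $o$, we may assume that they are equal there. Then $\lambda_u(o)\neq\lambda_v(o)$ by Lemma \ref{unique}. So $\Hess(u-v)\neq0$ near $o$, and the zero set of $\nabla(u-v)$ has empty interior there. The other assertions follow from Lemma \ref{euclid} and continuity, since $d(\lambda_u\,du+\lambda_v\,dv)=\alpha_u\wedge du+\alpha_v\wedge dv$.
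\end{proof}

Recall that a vector field $V$ is closed and conformal if $\nabla_XV=\chi X$ for all $X$ and some function $\chi$.

\begin{theorem}\label{GRW}
Let $I\times_fF$ be a GRW space of dimension $n\geq4$ and $p=(t_0,o)$. The number of totally umbilic null hypersurfaces through $p$ is $0$, $2$, $4$ or $\infty$.
\begin{enumerate}
\item It is at least two if and only if $F$ is a twisted product $ds^2+\mu(s,z)^2g_S$ near $o$.
\item It is at least four if and only if a neighborhood of $o$ is isometric to a product $J\times S$ with metric
\begin{equation}
\Big(1+\frac{b}{a(x)}\Big)dx^2+a(x)\,g_S+dy^2.\label{LC}
\end{equation}
Here $x$ is the coordinate of the interval $J$, $a$ is a positive function on $J$, and $y$ is a function on the Riemannian manifold $(S,g_S)$, with nonconstant germ at $o$, such that
\[
\Hess^Sy=\psi g_S,\qquad b=|dy|_S^2
\]
for some function $\psi$. If $x$ and $y$ are normalized to vanish at $o$, four hypersurfaces are given by $\int_{t_0}^tdr/f(r)=\pm x\pm y$.
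\item It is infinite if and only if $F$ has two linearly independent germs of closed conformal vector fields at $o$. The solutions of (\ref{eik}) are then given by $\nabla u=V/|V|$, where $V$ is closed and conformal with $V_o\neq0$. For the metric (\ref{LC}), this case occurs if and only if $(a'+2\psi)/(a+b)$ is a function of $x+y$ near $o$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Corollary \ref{stationary} and the symmetry $u\mapsto-u$. Item (1) is the theorem of \cite{GO} recalled above.

To prove (2), let $u$ and $v\neq\pm u$ be solutions. Changing the sign of $v$ if necessary, we have $\nabla u\neq-\nabla v$ at $o$. Put
\[
x=\tfrac12(u+v),\qquad y=\tfrac12(u-v),\qquad\lambda_\pm=\tfrac12(\lambda_u\pm\lambda_v).
\]
Then $\nabla x\neq0$ near $o$, $\nabla x\perp\nabla y$ and $|\nabla x|^2+|\nabla y|^2=1$. By (\ref{eik}),
\begin{align*}
\Hess x&=\lambda_+(g_F-dx^2-dy^2)-2\lambda_-\,dx\,dy,\\
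\Hess y&=\lambda_-(g_F-dx^2-dy^2)-2\lambda_+\,dx\,dy.
\end{align*}
By Lemma \ref{closed} there is a positive function $\varphi$ with $d\log\varphi=2\lambda_+dx+2\lambda_-dy$. Define $a=\varphi|\nabla x|^2$ and $b=\varphi|\nabla y|^2$, so that $a+b=\varphi$. The formulas for the Hessians give
\[
da=2\varphi\lambda_+\,dx,\qquad db=2\varphi\lambda_-\,dy.
\]
Identify a neighborhood of $o$ with $J\times S$, where $S\subset\{x=0\}$, by the flow of $\partial_x=\nabla x/|\nabla x|^2$. Then $a$ is a function on $J$, while $y$ and $b$ are functions on $S$. Moreover $g_F=(1+b/a)dx^2+g_x$, for a family of metrics $g_x$ on $S$ which satisfies
\[
\partial_xg_x=\frac{2\Hess x|_{TS}}{|\nabla x|^2}=\frac{a'}{a}(g_x-dy^2).
\]
So $g_x=a\,g_S+dy^2$ for a fixed tensor $g_S$, which is positive definite because $|\nabla y|<1$. The field $Z=\varphi\nabla y$ is tangent to $S$, with $Z(y)=b$ and $a\,g_S(Z,\cdot)=(\varphi-b)dy=a\,dy$. Thus $Z=\nabla^Sy$ and $b=|dy|_S^2$. Finally,
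\[
\Lie_Zg_x=2\varphi\lambda_-(g_x-dy^2)+4\varphi\lambda_-dy^2,\qquad\Lie_Z(dy^2)=4\varphi\lambda_-dy^2.
\]
Subtracting, we get $\Hess^Sy=\varphi\lambda_-g_S$.

Conversely, let $g_F$ be the metric (\ref{LC}) and $u=x+y$. Then $X=a\partial_x+\nabla^Sy$ equals $(a+b)\nabla u$, and so $|\nabla u|=1$. Using $db=2\psi\,dy$, we find
\[
\Lie_Xg_F=(a'+2\psi)g_F+(a'-2\psi)(dx^2-dy^2).
\]
On $\ker du$ the last term vanishes, and the left side is $2(a+b)\Hess u$. So $u$ solves (\ref{eik}), with
\begin{equation}
\lambda_u=\frac{a'+2\psi}{2(a+b)}.\label{lambda}
\end{equation}
Replacing $y$ by $-y$, we see that $x-y$ is a solution too.

To prove (3), note that if $d\lambda_u\wedge du=0$, then $\lambda_u$ is a function of $u$ and the field $\exp(\int\lambda_u\,du)\nabla u$ is closed and conformal. Suppose that there are infinitely many solutions. Each solution $u$ belongs to a triple with no two members equal up to sign. By Lemma \ref{closed} and Lemma \ref{euclid}(2), $d\lambda_u\wedge du=0$. So every solution comes from a closed conformal field, and solutions which are not equal up to sign come from independent fields.

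Conversely, if $\nabla_XV=\chi X$ and $V_o\neq0$, then $V/|V|$ is the gradient of a solution, with $\lambda_u=\chi/|V|$. Any closed conformal field satisfies $(n-2)d\chi=-\Ric^F(V,\cdot)$, so its germ is determined by $(V_o,\chi(o))$. On a two-dimensional space of such germs, the pair $(V_o,\chi(o))/|V_o|$ therefore takes infinitely many values, and there are infinitely many solutions.

For the last assertion take $u=x+y$ and $v=x-y$. If there are infinitely many solutions, we have seen that (\ref{lambda}) is a function of $u$. If (\ref{lambda}) is a function of $u$, then $d\lambda_v\wedge dv=0$ by Lemma \ref{closed}, and $u$ and $v$ give two independent closed conformal fields.
\end{proof}

\begin{remark}
Where $dy\neq0$, the function $b$ depends only on $y$ and $g_S=dy^2/b+b\,g_N$ for a metric $g_N$ on a level set of $y$. There (\ref{LC}) becomes
\[
\big(a(x)+b(y)\big)\Big(\frac{dx^2}{a(x)}+\frac{dy^2}{b(y)}\Big)+a(x)b(y)\,g_N.
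\]
This is one of the normal forms that Levi-Civita found for metrics with the same unparametrized geodesics \cite{LeviCivita}. The form (\ref{LC}) remains valid at the points where two of the hypersurfaces are tangent.
\end{remark}

\begin{example}\label{zero}
If $u$ solves (\ref{eik}), all planes containing $\nabla u$ have the same curvature. For $n\geq5$ no vector tangent to $F=\Sp^2\times\Sp^{n-3}$ has this property; compare \cite[Example 4.8]{GO}. For $n=4$ let $F$ be a Berger sphere which is not round. Only the Hopf direction has the property, and its orthogonal distribution is not integrable. In both cases $\U_p$ is empty.
\end{example}

\begin{example}\label{four}
Let $S=\R^{n-2}$, with coordinates $(y,z_1,\dots,z_{n-3})$, and let $a=2+\sin x$. Then $b=1$, $\psi=0$ and
\[
g_F=\frac{3+\sin x}{2+\sin x}\,dx^2+(3+\sin x)\,dy^2+(2+\sin x)\sum_idz_i^2.
\]
The function $\cos x/(3+\sin x)$ is not a function of $x+y$ on any open set. The metric descends to a torus. So in every dimension $n\geq4$ there are spatially closed GRW spaces with exactly four totally umbilic null hypersurfaces through each point.
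\end{example}

\begin{corollary}\label{warped}
Let $F$ be a warped product $ds^2+\mu(s)^2g_S$ with $\dim S\geq2$. If $\mu''/\mu$ is not constant on any neighborhood of $o$, then there are exactly two totally umbilic null hypersurfaces of $I\times_fF$ through $(t_0,o)$.
\end{corollary}

\begin{proof}
The function $u=s-s(o)$ is a solution, with $\lambda_u=\mu'/\mu$ and $\alpha_u(\nabla u)=\mu''/\mu$. Suppose that $v\neq\pm u$ is another one. By Lemma \ref{closed}, $d\lambda_v\wedge dv=0$, so $\mu''/\mu=\alpha_v(\nabla v)$ is a function of $v$ as well as of $u$. Its differential vanishes wherever $\nabla u$ and $\nabla v$ are independent, so it is constant near $o$.
\end{proof}

\section{Standard static spaces}\label{secstatic}

A standard static metric $g_F-\phi^2dt^2$, with $\phi$ a positive function on $F$, is conformal to the GRW metric $-dt^2+\phi^{-2}g_F$. So the classification carries over.

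\begin{corollary}
Through each point of a standard static space of dimension $n\geq4$ there are $0$, $2$, $4$ or infinitely many totally umbilic null hypersurfaces. The cases are distinguished by applying Theorem \ref{GRW} to $(F,\phi^{-2}g_F)$.
\end{corollary}

The following result was proved in \cite[Theorem 5.5]{GO} when $S$ is the round $2$-sphere. Neither the dimension nor the symmetry of $S$ is needed.

\begin{corollary}
Let $(S,g_S)$ be any Riemannian manifold of dimension at least two, and let $h$ be a positive function such that $h'''$ does not vanish identically on any open interval. Then the metric
\[
-h(r)\,dt^2+\frac{dr^2}{h(r)}+r^2g_S
\]
has exactly two totally umbilic null hypersurfaces through each point, namely the level sets of $t\pm\int dr/h(r)$.
\end{corollary}

\begin{proof}
With $ds=dr/h$, the metric $\phi^{-2}g_F$ is $ds^2+\mu^2g_S$, where $\mu=r/\sqrt h$. We have
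\[
\frac1\mu\frac{d^2\mu}{ds^2}=\frac{(h')^2}{4}-\frac{hh''}{2},
\]
and the derivative of this function with respect to $r$ is $-hh'''/2$. Now apply Corollary \ref{warped}.
\end{proof}

This covers the static regions of the Schwarzschild-Tangherlini and Reissner-Nordstr\"om spacetimes of nonzero mass, in all dimensions $n\geq4$, with any cosmological constant and any Einstein manifold $S$.

\begin{thebibliography}{99}

\bibitem{Arm} S. Armstrong, Definite signature conformal holonomy: a complete classification, J. Geom. Phys. 57 (2007), 2024--2048.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, Thomas's structure bundle for conformal, projective and related structures, Rocky Mountain J. Math. 24 (1994), 1191--1217.

\bibitem{BW} P. Baird and J. C. Wood, \emph{Harmonic Morphisms between Riemannian Manifolds}, Oxford University Press, 2003.

\bibitem{DR} M. Durkee and H. S. Reall, A higher dimensional generalization of the geodesic part of the Goldberg-Sachs theorem, Class. Quantum Grav. 26 (2009), 245005. arXiv:0908.2771.

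\bibitem{FS} J. J. Ferrando and J. A. S\'aez, On the space-times admitting two shear-free geodesic null congruences. arXiv:gr-qc/0606015.

\bibitem{GO} M. Guti\'errez and B. Olea, Totally umbilic null hypersurfaces in generalized Robertson-Walker spaces. arXiv:1707.09844.

\bibitem{GO2} M. Guti\'errez and B. Olea, Induced Riemannian structures on null hypersurfaces. arXiv:1207.1030.

\bibitem{Lei} F. Leitner, Normal conformal Killing forms. arXiv:math/0406316.

\bibitem{LeviCivita} T. Levi-Civita, Sulle trasformazioni delle equazioni dinamiche, Ann. Mat. Pura Appl. (2) 24 (1896), 255--300.

\bibitem{OPP} M. Ortaggio, V. Pravda and A. Pravdov\'a, Algebraic classification of higher dimensional spacetimes based on null alignment, Class. Quantum Grav. 30 (2013), 013001. arXiv:1211.7289.

\bibitem{PS} J. Podolsk\'y and R. \v{S}varc, Algebraic structure of Robinson-Trautman and Kundt geometries in arbitrary dimension. arXiv:1406.3232.

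\bibitem{Exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
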